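\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{{\it Proof.}}{\hfill $\square$ \vskip 4mm}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{The two cup products of an entwining structure
compared by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Brzezi\'nski's theorem that the two cup
products in the cohomology of an entwining structure satisfy
$\xi\cup\eta=(-1)^{mn}\eta\sqcup\xi$. The class $\xi$ is allowed to take
values in an arbitrary bimodule, and its degree is then lowered to zero,
where the relation is the cocycle condition for $\xi$. Neither weak comp
algebras nor resolutions are needed. It is also shown that the same
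induction yields the homotopy formula at the level of cochains.
\end{abstract}

\section{Introduction}
An algebra $A$ entwined with a coalgebra $C$ has a cohomology
$H_\psi(A)$, introduced by Brzezi\'nski in \cite{Brz}, which reduces to
the Hochschild cohomology of $A$ when $C$ is the ground field. It
carries two cup products, $\cup$ and $\sqcup$, and the main theorem
about them \cite[Theorem~4.3]{Brz} states that
\begin{equation}
\xi\cup\eta=(-1)^{mn}\,\eta\sqcup\xi,\qquad
\xi\in H^m_\psi(A),\quad \eta\in H^n_\psi(A).
\label{main}
\end{equation}
Our purpose is to derive (\ref{main}) from the Leibniz rules alone, that
is, from the identities which are needed anyway to define its two sides.

We work over a field $k$ and write $\Delta(c)=c_{(1)}\otimes c_{(2)}$ for
the coproduct of $C$. Following \cite{BrzMaj}, a linear map
$\psi:C\otimes A\to A\otimes C$, written
$\psi(c\otimes x)=x_\alpha\otimes c^\alpha$, defines an {\em entwining
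structure} $(A,C)_\psi$ if for all $x,y\in A$, $c\in C$,
\begin{align}
(xy)_\alpha\otimes c^\alpha&=x_\alpha y_\beta\otimes c^{\alpha\beta},
\tag{L}\\
x_\beta\otimes(c^\beta)_{(1)}\otimes(c^\beta)_{(2)}
&=x_{\beta\gamma}\otimes c_{(1)}^\gamma\otimes c_{(2)}^\beta,
\tag{R}
\end{align}
and also $1_\alpha\otimes c^\alpha=1\otimes c$,
$x_\alpha\epsilon(c^\alpha)=x\epsilon(c)$, where $\epsilon$ is the
counit. Summations are suppressed, and $c_{(i)}^\alpha$ means
$(c_{(i)})^\alpha$. We put $A^m=A^{\otimes m}$ and use bold letters for
{\em words} $\ba=a^1\otimes\cdots\otimes a^m\in A^m$. An element of $C$
is moved across a word one letter at a time,
$$
\ba_\alpha\otimes c^\alpha:=a^1_{\alpha_1}\otimes\cdots\otimes
a^m_{\alpha_m}\otimes c^{\alpha_1\ldots\alpha_m},
$$
and the empty word leaves it unchanged. In the arguments of a map,
commas stand for tensor signs.

The proof of (\ref{main}) in \cite{Brz} is modelled on Gerstenhaber's
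proof for Hochschild cohomology \cite{Ger}. It introduces insertion
operations $\diamond_i$, checks that they obey the axioms of a weak comp
algebra, establishes a partial pre-Lie identity for such algebras, and
extracts from it a homotopy between the two products. Weak comp algebras
are also the tool in the later extension of (\ref{main}) to secondary
cohomology \cite{BBN} and in its analogue for Davydov--Yetter cohomology
\cite{BBK}. For $C=k$ there is an Eckmann--Hilton proof, due to
Su\'arez-\'Alvarez \cite{SA1}, which relies on the derived tensor product
and on the identification of the cup product with the Yoneda product.

The proof below needs none of this. Its method, dimension shifting, is
classical. For algebras it goes back to Hochschild \cite{Hoc}, and it is
a standard way of proving the commutativity of cup products in group
cohomology \cite[Section~7]{AW} (cf.\ \cite{San} for Frobenius
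algebras). That it should be available here is suggested by the equality
$H_\psi(A,-)=\mathrm{Ext}_{A^e}(A\otimes C,-)$ noted in \cite{SA2},
although we do not use this equality. What we add is the observation
that both sides of (\ref{main}) make sense when $\xi$ has values in any
$A$-bimodule, with no coaction of $C$ required, and that they then agree
in degree zero.

In Section~2 we define the products in this generality and check the
Leibniz rules. Section~3 contains the proof of (\ref{main}). Section~4
is a supplement, not needed for (\ref{main}), in which the homotopy
formula of \cite{Brz} for entwined cochains is recovered. The axiomatic
theory of weak comp algebras is neither used nor reproved.

\section{Cup products with module valued cochains}
In this section we let cochains with values in $A$ act on cochains with
values in a bimodule, on the right by $\cup$ and on the left by $\sqcup$.

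For an $A$-bimodule $M$, the complex $C_\psi(A,M)$ has components
$C^m_\psi(A,M)=\Hom(C\otimes A^m,M)$, $m\geq0$, and is zero in negative
degrees. In degree $m$ its coboundary is $d=\sum_{i=0}^{m+1}(-1)^id_i$,
where
\begin{gather*}
d_0f(c,x,\ba)=x_\alpha f(c^\alpha,\ba),\qquad
d_{m+1}f(c,\ba,x)=f(c,\ba)\,x,\\
d_if(c,a^1,\ldots,a^{m+1})=f(c,a^1,\ldots,a^ia^{i+1},\ldots,a^{m+1}),
\qquad 1\leq i\leq m.
\end{gather*}
By (L), the rule $(x\phi y)(c)=x_\alpha\phi(c^\alpha)y$ defines
associative, commuting actions of $A$ on $\Hom(C,M)$. The map $d$ is the
Hochschild coboundary for these actions, so $d^2=0$. The cohomology is
denoted by $H_\psi(A,M)$, and $M$ is omitted from the notation when
$M=A$.

For $f\in C^m_\psi(A,M)$ and $g\in C^n_\psi(A)$ define $f\cup g$ and
$g\sqcup f$ in $C^{m+n}_\psi(A,M)$ by
\begin{align*}
(f\cup g)(c,\ba,\bb)&=f(c_{(1)},\ba_\alpha)\,g(c_{(2)}^\alpha,\bb),\\
(g\sqcup f)(c,\bb,\ba)&=g(c_{(2)},\bb)_\alpha\,f(c_{(1)}^\alpha,\ba),
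\end{align*}
where $\ba\in A^m$, $\bb\in A^n$. These formulae make sense because
$\psi$ is never applied to a value of $f$. For $M=A$ they are the two
products of \cite{Brz}, and the next lemma is then
\cite[Lemmas~4.1 and~4.2]{Brz} without the associativity statements.

\begin{lemma}
For all $f\in C^m_\psi(A,M)$, $g\in C^n_\psi(A)$,
$$
d(f\cup g)=df\cup g+(-1)^mf\cup dg,\qquad
d(g\sqcup f)=dg\sqcup f+(-1)^ng\sqcup df.
$$
In particular both products are defined on cohomology classes.
\label{leibniz}
\end{lemma}
\begin{proof}
Let $p*q$ be either product, with $p$ of degree $r$ and $q$ of degree
$s$. As usual (cf.\ \cite[Section~2]{BBK}), the assertion is the
alternating sum of the identities
\begin{gather*}
d_i(p*q)=d_ip*q\quad(0\leq i\leq r),\qquad
d_{r+j}(p*q)=p*d_jq\quad(1\leq j\leq s+1),\\
d_{r+1}p*q=p*d_0q.
\end{gather*}
The second one holds by definition. So does the first one for $i\geq1$,
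once we note for $\cup$ that, by (L), moving $c_{(2)}$ across a word
commutes with multiplying two adjacent letters. For $i=0$ we apply (R)
to $\Delta(c^\beta)$ in $x_\beta\,(p*q)(c^\beta,\ldots)$ and find
\begin{align*}
d_0(f\cup g)(c,x,\ba,\bb)
&=x_{\beta\gamma}\,f(c_{(1)}^\gamma,\ba_\alpha)\,
  g(c_{(2)}^{\beta\alpha},\bb)=(d_0f\cup g)(c,x,\ba,\bb),\\
d_0(g\sqcup f)(c,x,\bb,\ba)
&=x_{\beta\gamma}\,g(c_{(2)}^\beta,\bb)_\alpha\,
  f(c_{(1)}^{\gamma\alpha},\ba)
  \overset{\rm(L)}{=}(d_0g\sqcup f)(c,x,\bb,\ba).
\end{align*}
Finally, the third identity reads
\begin{align*}
(d_{m+1}f\cup g)(c,\ba,x,\bb)
&=f(c_{(1)},\ba_\alpha)\,x_\beta\,g(c_{(2)}^{\alpha\beta},\bb)
 =(f\cup d_0g)(c,\ba,x,\bb),\\
(d_{n+1}g\sqcup f)(c,\bb,x,\ba)
&\overset{\rm(L)}{=}g(c_{(2)},\bb)_\alpha\,x_\beta\,
 f(c_{(1)}^{\alpha\beta},\ba)=(g\sqcup d_0f)(c,\bb,x,\ba).
\end{align*}
\end{proof}

\section{Comparison of the cup products}
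We now prove (\ref{main}) in the stronger form which makes an induction
possible.

\begin{theorem}
Let $(A,C)_\psi$ be an entwining structure and let $M$ be an
$A$-bimodule. If $\xi\in H^m_\psi(A,M)$ and $\eta\in H^n_\psi(A)$, then
$$
\xi\cup\eta=(-1)^{mn}\,\eta\sqcup\xi\quad\mbox{in }H^{m+n}_\psi(A,M).
$$
\label{thm}
\end{theorem}

The case $M=A$ is (\ref{main}). If moreover $C=k$, one obtains
Gerstenhaber's commutativity theorem \cite{Ger}.

\medskip
\begin{proof}
Fix a cocycle $g$ representing $\eta$. For a cochain $f$ of any degree
$m$, with values in any bimodule, put
$$
Tf=f\cup g-(-1)^{mn}g\sqcup f.
$$
By its definition $T$ commutes with bimodule maps applied to the values
of $f$, and $dT=Td$ by Lemma~\ref{leibniz}. We show by induction on $m$,
for all bimodules $M$ at once, that $T$ sends each cocycle
$f\in C^m_\psi(A,M)$ to a coboundary.

If $m=0$, then $df(c,x)=x_\alpha f(c^\alpha)-f(c)x$, and so
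\begin{equation}
(g\sqcup f-f\cup g)(c,\bb)=df\bigl(c_{(1)},g(c_{(2)},\bb)\bigr).
\label{zero}
\end{equation}
Thus $Tf=0$.

Let $m\geq1$. Make $N=\Hom(A,M)$ a bimodule by
$(a\phi b)(x)=a\,\phi(bx)$, and regard $M$ as a sub-bimodule of $N$ by
identifying $v\in M$ with the map $x\mapsto vx$. Define
$F\in C^{m-1}_\psi(A,N)$ by
\begin{equation}
F(c,a^1,\ldots,a^{m-1})(x)=(-1)^mf(c,a^1,\ldots,a^{m-1},x).
\label{shift}
\end{equation}
Then $d_iF(c,\ba)(x)=(-1)^md_if(c,\ba,x)$ for $0\leq i\leq m$. Since
$df=0$, the alternating sum of these equalities is
$dF(c,\ba)(x)=f(c,\ba)\,x$, that is,
$$
dF=f.
$$
Hence the image of $F$ in $C^{m-1}_\psi(A,N/M)$ is a cocycle. By the
inductive hypothesis the image of $TF$ is a coboundary. Lifting a
primitive of it from $N/M$ to $N$, we can write $TF=dU+V$, where $U$ has
values in $N$ and $V$ has values in $M$. Therefore
$$
Tf=TdF=dTF=dV
$$
is a coboundary in $C_\psi(A,M)$.
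\end{proof}

\section{The homotopy formula}
The argument of \cite{Brz} also provides an explicit homotopy, which is
used there for the equivariant subcomplex. In this section we show that
the homotopy formula follows from the same induction, still without any
composition law for the operations $\diamond_i$.

For $f\in C^m_\psi(A,M)$, $g\in C^n_\psi(A)$ and $0\leq i<m$ put, as in
\cite{Brz},
$$
(f\diamond_ig)(c,\ba,\bb,\ba')
=f\bigl(c_{(1)},\ba_\alpha,g(c_{(2)}^\alpha,\bb),\ba'\bigr),\qquad
f\diamond g=\sum_{i=0}^{m-1}(-1)^{i(n-1)}f\diamond_ig,
$$
where $\ba\in A^i$, $\bb\in A^n$, $\ba'\in A^{m-i-1}$. For $M=A$ the
following is the formula of \cite[Theorem~4.8]{Brz} in the complex
$C_\psi(A)$.

\begin{proposition}
For all $f\in C^m_\psi(A,M)$, $g\in C^n_\psi(A)$,
$$
f\diamond dg-d(f\diamond g)+(-1)^{n-1}df\diamond g
=(-1)^{n-1}\bigl(g\sqcup f-(-1)^{mn}f\cup g\bigr).
$$
\end{proposition}
\begin{proof}
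Units were not used in Section~2, so we may admit bimodules on which
$1\in A$ does not act as the identity. Let $E(f,g)$ be the left hand
side minus the right hand side. Lemma~\ref{leibniz} and $d^2=0$ give
\begin{equation}
dE(f,g)=(-1)^nE(df,g)-E(f,dg).
\label{error}
\end{equation}
We prove that $E(f,g)=0$ by induction on $m$, for all $M$ and all $g$.
The case $m=0$ is (\ref{zero}), which holds for arbitrary cochains.

Let $m\geq1$. Adjoin a new unit $e$ to $A$, acting on $M$ as the
identity, and embed $M$ in the bimodule $N=\Hom(A\oplus ke,M)$ by the
formulae of Section~3. Evaluation at $e$ is a left $A$-module map
$\lambda:N\to M$ which is the identity on $M$. If $\lambda$ annihilates
a cochain $P$ of degree $r$, then it annihilates $d_iP$ for $i\leq r$,
as well as $g\sqcup P$ and every $P\diamond h$.

Define $F$ by (\ref{shift}) for $x\in A$, and by $\lambda F=0$. Then
$\lambda\,dF=(-1)^m\lambda\,d_mF=f$, so $G=f-dF$ satisfies
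$\lambda G=0$. The inductive hypothesis and (\ref{error}) imply that
$E(dF,g)=0$. Consequently $E(f,g)=\lambda E(G,g)$, and after discarding
the terms annihilated by $\lambda$ we are left with
$$
E(f,g)=(-1)^{m+n}\lambda\Bigl(d_{m+1}G\diamond g-d_{m+n}(G\diamond g)
-(-1)^{m(n-1)}G\cup g\Bigr).
$$
The expression in brackets vanishes, because by definition
$d_{m+1}G\diamond_ig=d_{m+n}(G\diamond_ig)$ for $i<m$, and
$d_{m+1}G\diamond_mg=G\cup g$.
\end{proof}

\end{document}
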